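\documentclass[12pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\Bun}{\mathit{Bun}_{n,\mathcal L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[$\A^1$-connectedness via transition matrices]{$\A^1$-connectedness of moduli of vector bundles on a curve via transition matrices}
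\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hogadi and Yadav that vector bundles of fixed rank and determinant on a projective curve form an $\A^1$-connected stack. The proof describes a bundle by one transition matrix and deforms this matrix by Gaussian elimination. It is valid over every field, and for singular curves too. As an application, their classification of bundles up to $\A^1$-concordance extends to finite fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $C$ a projective curve over $k$, by which we mean any projective $k$-scheme of dimension one. Given $n\geq 1$ and a line bundle $\cL$ on $C$, we study the stack
\[
\Bun(Y)=\left\{(\cE,\delta)\ \middle|\
\begin{array}{l}
\cE \text{ a vector bundle of rank } n \text{ on } C\times Y,\\
\delta\colon \det\cE\to\cL_Y \text{ an isomorphism}
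\end{array}\right\},
\]
where $\cL_Y$ is the pullback of $\cL$. Taking nerves turns it into a simplicial sheaf on the Nisnevich site of smooth $k$-schemes, to which the homotopy theory of \cite{MV} applies. The purpose of this note is to give an elementary proof of the following theorem.

\begin{theorem}\label{main}
For every field $k$ and all $C$, $n$ and $\cL$ as above, the stack $\Bun$ is $\A^1$-connected.
\end{theorem}

For $C$ smooth and $k$ infinite, this is the main theorem of Hogadi and Yadav \cite[Theorem 1.1]{HY}. It does not matter whether $\delta$ is part of the data or is only required to exist (Remark \ref{convention}).

The proof in \cite{HY} has two stages. The first joins field-valued points by chains of affine lines. One twists a bundle until it is globally generated, finds a nowhere vanishing section by a general position argument, deforms the resulting extension in a universal family, and inducts on the rank. Chakraborty and Holme Choudhury \cite[Proposition 2.13]{CC} replace the chain by a single line (for genus at least two and $k$ algebraically closed), using general position to put two bundles in the same space of extensions. The second stage passes from fields to the whole sheaf $\pi_0^{\A^1}$ by a result of Morel \cite[Lemma 6.1.3]{Morel}, which rests on Gabber's presentation lemma. The recent results for stacky curves \cite{CCP} and for symplectic bundles \cite{DP} also go through extensions and Morel's result.

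Our proof needs no global generation, general position or spaces of extensions, and it has no second stage. We trivialize two bundles on the same two open sets. Their transition matrices then differ by a matrix of determinant one, which is generically a product of elementary matrices. Multiplying the off-diagonal entries of the factors by $t$ gives a path from one transition matrix to the other. The path may have poles, but shrinking the two open sets removes them from the overlap. All of this works over a henselian local ring (Theorem \ref{conco}), so it computes the stalks of $\pi_0^{\A^1}$ directly.

The ingredients are classical. Gluing from two charts is the clutching construction of topology, and the path through elementary matrices is a standard device of algebraic $K$-theory. The closest precedent is the proof that the stack of $G$-bundles is connected, in the ordinary sense, for $G$ simply connected. It combines the uniformization theorem \cite{DS} with the generation of $G(\mathbb C((z)))$ by root subgroups; see \cite[\S 1]{BLS}. What we add is the observation that over a henselian base Zariski gluing is enough to carry out this idea (Lemma \ref{shrink}), and that Theorem \ref{main} follows at once.

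Our construction also gives the following statement, which is contained in \cite[Theorems 1.2 and 2.5]{HY} when $k$ is infinite.

\begin{theorem}\label{app}
Let $C$ be a smooth connected projective curve over any field, and let $\cE_0$, $\cE_1$ be vector bundles of rank $n$ on $C$.
\begin{enumerate}
\item The bundles $\cE_0$ and $\cE_1$ are $\A^1$-concordant exactly when their determinants are isomorphic.
\item If the determinants agree in $\Pic(C)/n\Pic(C)$, then $\P(\cE_0)$ and $\P(\cE_1)$ are $\A^1$-$h$-cobordant.
\end{enumerate}
\end{theorem}

\section{Vector bundles over a henselian base up to $\A^1$-concordance}

This section proves Theorem \ref{conco} and deduces Theorem \ref{main} from it. We use the terminology of \cite[Definition 5.1]{AKW} and write $t$ for the coordinate on $\A^1$.

\begin{definition}
A \emph{direct $\A^1$-concordance} between vector bundles $\cE_0$ and $\cE_1$ on a scheme $X$ is a vector bundle on $X\times\A^1$ whose restriction to $t=i$ is isomorphic to $\cE_i$ for $i=0,1$. Bundles linked by a finite chain of these are \emph{$\A^1$-concordant}. In the same way, a direct $\A^1$-concordance between two objects of $\Bun(Y)$ is an object of $\Bun(Y\times\A^1)$ that restricts to them, up to isomorphism, at $t=0$ and $t=1$.
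\end{definition}

Let $R$ be a noetherian henselian local $k$-algebra and put $X=C\times\Spec R$. Write $X_0$ for the closed fibre and $\Sigma$ for the finite set of generic points of $X_0$. (If $C$ is geometrically irreducible, $\Sigma$ is one point.) We use three standard facts.
\begin{enumerate}
\item[(a)] An open set containing $\Sigma$ omits only finitely many points of $X_0$, since $X_0$ has dimension one.
\item[(b)] A closed subset of $X$ that misses $X_0$ is empty, since its image in $\Spec R$ is closed and misses the closed point.
\item[(c)] A finite subset $S$ of the projective $R$-scheme $X$ lies in an affine open set \cite[Tag 01ZY]{Stacks}, so the ring $\cO_{X,S}=\varinjlim_{W\supset S}\cO(W)$ is semilocal. Finite projective modules of constant rank over a semilocal ring are free \cite[Tag 02M9]{Stacks}. Hence every vector bundle of rank $n$ on $X$ is trivial on a neighbourhood of $S$.
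\end{enumerate}

\subsection{$\A^1$-concordance via transition matrices}
The first lemma, which is well known, supplies the path. The second disposes of its poles.

\begin{lemma}\label{gauss}
Let $A$ be a semilocal ring and $g\in\SL_n(A)$. There is $h\in\SL_n(A[t])$ with $h(0)=1$ and $h(1)=g$.
\end{lemma}

\begin{proof}
For $i\neq j$, let $e_{ij}(a)$ be the elementary matrix with entry $a$ in position $(i,j)$. If $g=\prod_r e_{i_rj_r}(a_r)$, we can take $h=\prod_r e_{i_rj_r}(ta_r)$.

Gaussian elimination gives such a factorization. For $n=1$ there is nothing to do. For $n\geq2$, the first column $(x_1,\dots,x_n)$ of $g$ is nonzero modulo every maximal ideal, so by the Chinese remainder theorem some $x_1+c_2x_2+\dots+c_nx_n$ is a unit. By adding multiples of rows to other rows we can therefore make $x_1$ a unit, then make $x_2=1$, and then make $x_1=1$. Now clear the rest of the first column and the first row, and repeat with the remaining block.
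\end{proof}

\begin{lemma}\label{shrink}
Let $X=U\cup V$ be an open cover and let $W$ be an open set with $\Sigma\subset W\subset U\cap V$. There are open sets $U'\subset U$ and $V'\subset V$ with $X=U'\cup V'$ and $U'\cap V'=W$.
\end{lemma}

\begin{proof}
Let $D=X\setminus W$, with its reduced structure. By (a) and (c), some affine open set contains $D\cap X_0$, and by (b) it contains all of $D$. So $D$ is affine and proper over $R$, hence finite over $R$. As $R$ is henselian, $D$ is a finite disjoint union of spectra of local rings \cite[Tag 04GG]{Stacks}. Each of these is contained in any open set containing its closed point, hence in $U$ or in $V$. Thus $D=D_1\sqcup D_2$ with closed sets $D_1\subset U$ and $D_2\subset V$. Take
\[
U'=X\setminus D_2=W\cup D_1,\qquad V'=X\setminus D_1=W\cup D_2. \qedhere
\]
\end{proof}

\subsection{Concordance result and proof of Theorem \ref{main}}

\begin{theorem}\label{conco}
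Let $R$ be a noetherian henselian local $k$-algebra. Between any two objects $(\cE_0,\delta_0)$ and $(\cE_1,\delta_1)$ of $\Bun(\Spec R)$ there is a direct $\A^1$-concordance.
\end{theorem}

\begin{proof}
By (c), both bundles are trivial on an open set $U\supset\Sigma$. By (a) and (c), both are trivial on an open set $V\supset\Sigma\cup(X_0\setminus U)$. By (b), $X=U\cup V$.

Choose bases of $\cE_0$ over $U$ and over $V$. Through $\delta_0$ they give generators $\ell_U$ and $\ell_V$ of $\cL_R$, with $\ell_V=\lambda\ell_U$ for a unit $\lambda$ on $U\cap V$. Choose bases of $\cE_1$ as well, and rescale the first vector of each so that through $\delta_1$ they give the same two generators. The transition matrices $g_0,g_1\in\GL_n(\cO(U\cap V))$ of $\cE_0,\cE_1$ then both have determinant $\lambda$.

Apply Lemma \ref{gauss} to $g_0^{-1}g_1$ over $\cO_{X,\Sigma}$. Only finitely many coefficients and equations are involved, so we obtain an open set $W$ with $\Sigma\subset W\subset U\cap V$ and a matrix
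\[
h\in\SL_n(\cO(W)[t]),\qquad h(0)=1,\qquad h(1)=g_0^{-1}g_1 .
\]
By Lemma \ref{shrink} we may shrink $U$ and $V$ so that they still cover $X$ and $U\cap V=W$.

Glue the trivial bundles on $U\times\A^1$ and $V\times\A^1$ by the matrix $g_0h(t)$ to get a bundle $\cE$ on $X\times\A^1$. This matrix has determinant $\lambda$, so $\ell_U$ and $\ell_V$ define an isomorphism $\delta$ from $\det\cE$ to the pullback of $\cL$. For $i=0,1$ we have $g_0h(i)=g_i$, so $(\cE,\delta)$ restricts to $(\cE_i,\delta_i)$ at $t=i$.
\end{proof}

It remains to unwind the definition of $\A^1$-connectedness.

\begin{definition}
For a simplicial sheaf $\cX$, let $\pi_0^{\A^1}(\cX)$ be the Nisnevich sheaf associated with $Y\mapsto[Y,\cX]_{\A^1}$, the set of maps in the $\A^1$-homotopy category. One calls $\cX$ \emph{$\A^1$-connected} if this sheaf is a point.
\end{definition}

The only result of $\A^1$-homotopy theory that we need is \cite[\S2, Corollary 3.22]{MV}: \emph{the natural map from the sheaf of vertices of $\cX$ to $\pi_0^{\A^1}(\cX)$ is an epimorphism.} This is a formal property of the localization, valid on any site with an interval, and the earlier proofs use it as well.

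\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be a smooth $k$-scheme and $y\in Y$. We show that the Nisnevich stalk of $\pi_0^{\A^1}(\Bun)$ at $y$ consists only of the class of $\xi_0=\cO_C^{n-1}\oplus\cL$, taken with its evident $\delta$.

By the result just quoted, any element of the stalk is the class of an object $\xi_1$ of $\Bun$ over a Nisnevich neighbourhood of $y$. Theorem \ref{conco} gives a direct $\A^1$-concordance between $\xi_0$ and $\xi_1$ over $R=\cO^h_{Y,y}$. This ring is the filtered colimit of the coordinate rings of the affine Nisnevich neighbourhoods of $y$. Vector bundles and isomorphisms between them descend to a finite stage of such a colimit \cite[8.5.2 and 8.5.5]{EGA}, so there is a direct $\A^1$-concordance between $\xi_0$ and $\xi_1$ over one such neighbourhood $Y'$. The sections $0,1\colon Y'\to Y'\times\A^1$ are equal in the $\A^1$-homotopy category. Hence $\xi_0$ and $\xi_1$ have the same class.
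\end{proof}

\begin{remark}\label{convention}
The definition in \cite{HY} asks only that an isomorphism $\delta$ exist. The proof above applies to that version too: choose a $\delta$ for $\xi_1$, apply Theorem \ref{conco}, and forget $\delta$ again.
\end{remark}

\section{Applications}

We now derive Theorem \ref{app} from the case $R=k$ of Theorem \ref{conco}. The following notion is due to Asok and Morel \cite[Definition 3.1.1]{AM}.

\begin{definition}
An \emph{$\A^1$-$h$-cobordism} between smooth proper $k$-varieties $P_0$ and $P_1$ is a smooth $k$-scheme $P$ with a proper surjection to $\A^1$ such that, for $i=0,1$, the fibre over $i$ is $P_i$ and its inclusion in $P$ is an $\A^1$-weak equivalence. Varieties linked by a finite chain of these are \emph{$\A^1$-$h$-cobordant}.
\end{definition}

Concordances give $h$-cobordisms by \cite[Lemma 6.4]{AKW}. For the concordances built above, this can be read off from the two charts.

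\begin{proof}[Proof of Theorem \ref{app}]
(1) If the determinants are isomorphic, apply Theorem \ref{conco} with $R=k$ and $\cL=\det\cE_0$. Conversely, since $C$ is smooth, every line bundle on $C\times\A^1$ is pulled back from $C$ \cite[II, 6.6 and 6.16]{Hart}. So the two ends of a direct $\A^1$-concordance have isomorphic determinants.

(2) Replacing $\cE_1$ by $\cE_1\otimes\cM$, for a line bundle $\cM$, leaves $\P(\cE_1)$ unchanged and multiplies the determinant by $\cM^{\otimes n}$. We may therefore assume $\det\cE_0\cong\det\cE_1$. The proof of Theorem \ref{conco} gives an open cover $C=U\cup V$ and a direct $\A^1$-concordance $\cE$ that is trivial on $U\times\A^1$ and on $V\times\A^1$. The morphism $\P(\cE)\to\A^1$ is smooth, proper and surjective, with fibre $\P(\cE_i)$ over $i$. Over each of $T=U$, $V$ and $U\cap V$, the inclusion of this fibre is isomorphic to
\[
T\times\P^{n-1}\times\{i\}\hookrightarrow T\times\P^{n-1}\times\A^1,
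\]
which is an $\A^1$-weak equivalence. A smooth scheme covered by two open sets is their homotopy pushout along the intersection. Hence $\P(\cE_i)\hookrightarrow\P(\cE)$ is an $\A^1$-weak equivalence for $i=0,1$.
\end{proof}

\end{document}
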